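\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algo}[thm]{Algorithm}

\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\softO}{\widetilde{\mathrm{O}}}
\newcommand{\bigO}{\mathrm{O}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Minimising weighted automata in matrix multiplication time]{Minimising weighted automata, with and without upgrades, in matrix multiplication time}
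\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the final chain algorithm for weighted automata over a field, and for a conditional variant of these automata that models quantitative software product lines with upgrades. Sch\"utzenberger's minimisation takes $\bigO(\sigma n^3)$ operations for $n$ states and $\sigma$ letters. To our knowledge no truly subcubic algorithm was known, even for deciding equivalence over two letters. We show that all stages of the final chain, the minimal automaton and shortest distinguishing words can be computed by a Las Vegas algorithm in $\softO(\sigma n^\omega)$ operations, where $\omega<2.372$ is an exponent of matrix multiplication. Equivalence of automata with $m$ transitions can be tested in $\softO(m+n^\omega)$ operations, and both bounds extend to conditional automata. The proof rests on a form of repeated squaring for matrices that do not commute.
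\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The final chain of a functor gives a recipe for minimising state-based systems: begin by identifying all states, and take one more step of behaviour into account until nothing changes. Ad\'amek et al.\ \cite{ABHKMS12} carried this recipe over to Kleisli categories, and K\"onig and K\"upper \cite{KK14} instantiated it to weighted automata. Beohar, K\"onig, K\"upper, Silva and Wi{\ss}mann \cite{BKKSW18} applied it to \emph{conditional transition systems}, which describe all versions of a software product line together with the upgrades between them. Their paper closes by asking for a quantitative counterpart, in particular for families of probabilistic systems.

For quantitative systems, the cost of the chain is an obstacle even when there is only one version. Take a weighted automaton over a field with $n$ states and $\sigma$ letters. Its chain can have about $n$ proper steps, and each step needs the result of the previous one. Following it amounts to the minimisation procedure of Sch\"utzenberger from 1961 \cite{Sch61}, which takes $\bigO(\sigma n^3)$ operations \cite{CC80,Kie20}. The same computation decides the equivalence of probabilistic automata, labelled Markov chains and hidden Markov models \cite{Tze92}. Kiefer et al.\ \cite{KMOWW11,KMOWW13} test equivalence with $\bigO(nm)$ operations by a randomised method, where $m$ is the number of transitions. On dense automata this is still cubic.

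For a single letter the way out is well known. Keller-Gehrig \cite{KG85} computes $M,M^2,M^4,\dots$ by repeated squaring and jumps along the chain, at the cost of $\bigO(\log n)$ matrix multiplications. With two letters there is no single matrix to square. The matrices of all words of length $2^i$ can span a space of dimension $\Theta(n^2)$, so even writing down a basis of this space is too expensive.

This paper aims at removing the cubic barrier for all alphabets. Let $\omega$ be an exponent of matrix multiplication, and let $\softO$ hide polylogarithmic factors. We obtain the following results over every field.
\begin{enumerate}
\item All stages of the final chain, the minimal automaton and a shortest word distinguishing two inequivalent automata can be computed without error in $\softO(\sigma n^\omega)$ expected operations (Theorem~\ref{thm:chain} and Corollary~\ref{cor:min}). Minimisation over three letters is at least as hard as computing the rank of a matrix (Proposition~\ref{prop:rank}).
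\item Equivalence can be tested with bounded error in $\softO(m+n^\omega)$ operations (Theorem~\ref{thm:test}). For rational weights, hence for probabilistic automata, this takes $\softO(L+n^\omega)$ \emph{bit} operations on inputs of length $L$ (Corollary~\ref{cor:bits}).
\item Both bounds extend to weighted automata with conditions and upgrades, where they are paid once per version, plus a term for the upgrade order (Theorems~\ref{thm:condmin} and~\ref{thm:test}).
\end{enumerate}

All three follow from one statement about matrices (Theorem~\ref{thm:shortcuts}). We square repeatedly, but at each level we keep only $\bigO(\log^2 n)$ random products, which we call \emph{shortcuts}. The shortcuts of one level span only a tiny part of the space that they stand for. Nevertheless, the matrix of every word of length at most $n$ is a linear combination of products of $\bigO(\log^3 n)$ shortcuts, taken from the various levels. With the shortcuts as additional letters, the chain therefore stops after polylogarithmically many steps. The main tool is rank concentration, an idea that comes from polynomial identity testing \cite{ASS13,FSS14}.

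\bigskip

The remaining sections are organised as follows. Section~\ref{sec:prelim} (\emph{Preliminaries}) recalls weighted automata, their final chain and the results on fast linear algebra that we use. In Section~\ref{sec:cond} (\emph{Conditional Weighted Automata}) we add conditions and upgrades, and reduce the resulting equivalence to the computation of invariant subspaces.

Section~\ref{sec:shortcuts} (\emph{Shortcuts for the Final Chain}) contains the main argument. We first show that a long product can be rewritten so that almost all of its factors come from a short list of generic matrices (Section~\ref{sec:generic}). We then apply this rewriting once per level of squaring (Section~\ref{sec:squaring}).

In Section~\ref{sec:computing} (\emph{Computing Behavioural Equivalence}) we derive the algorithms for minimisation and for equivalence testing. Section~\ref{sec:conclusion} (\emph{Conclusion, Related and Future Work}) compares them with earlier work and lists the questions that remain.

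\section{Preliminaries}
\label{sec:prelim}

We assume familiarity with linear algebra. Coalgebras serve to explain the chain that we compute, but the proofs do not depend on them.

\begin{nota}
Throughout, $\F$ is a field, $A$ is an alphabet of $\sigma\ge1$ letters, $n\ge2$, and logarithms are to base $2$. We write $\F^n$ for column vectors and $\F^{1\times n}$ for row vectors. For a subspace $Z\subseteq\F^n$, its annihilator $Z^\perp$ consists of the rows $u$ with $uZ=0$. If $W$ is a space of matrices and $W'$ a space of matrices or columns, then $WW'$ is the span of all products. Powers $W^\ell$ are understood in the same way, with $W^0=\F I$.
\end{nota}

\begin{defi}[Weighted automaton]
A \emph{weighted automaton} with $n$ states consists of an initial vector $\alpha\in\F^{1\times n}$, matrices $M_a\in\F^{n\times n}$ for $a\in A$, and an output vector $o\in\F^n$. For $w=a_1\dots a_\ell$ put $M_w=M_{a_1}\cdots M_{a_\ell}$. The \emph{language} of the automaton is the function $w\mapsto\alpha M_wo$. Two automata are \emph{equivalent} if they have the same language. An automaton is \emph{minimal} if no equivalent one has fewer states.
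\end{defi}

\begin{defi}[Chain, closure]
\label{def:chain}
Given matrices $(M_a)_{a\in A}$ and a subspace $Z\subseteq\F^n$, put
\[
  W=\spn\big(\{I\}\cup\{M_a\mid a\in A\}\big),\qquad O_\ell=W^\ell Z .
\]
We call $O_0\subseteq O_1\subseteq\cdots$ the \emph{chain} of $Z$, and its union $O$ the \emph{closure} of $Z$.
\end{defi}

The space $W^\ell$ is spanned by the $M_w$ with $|w|\le\ell$, and
\begin{equation}
  O_{\ell+1}=O_\ell+\sum_{a\in A}M_aO_\ell .
  \label{eq:step}
\end{equation}
Hence the chain is constant from its first repetition on. So $O=O_n$, and $O$ is the least subspace that contains $Z$ and is invariant under all $M_a$.

\begin{rem}
Apart from its initial vector, a weighted automaton is the coalgebra $u\mapsto(uo,(uM_a)_{a})$ on $\F^{1\times n}$ for the functor $HV=\F\times V^A$ on vector spaces \cite{BBBRS12}. The final chain of $H$ is $0\leftarrow H0\leftarrow H^20\leftarrow\cdots$. The canonical map from the coalgebra to $H^{\ell+1}0$ sends $u$ to $(uM_wo)_{|w|\le\ell}$. Its kernel is $O_\ell^\perp$, taken for $Z=\F o$. Computing the chain of $\F o$ is thus the same as running the final chain algorithm, and $u,v$ are behaviourally equivalent iff $u-v\in O^\perp$.
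\end{rem}

Let the columns of $B$ be a basis of the closure of $\F o$. The equations
\begin{equation}
  M_aB=BM'_a,\qquad o=Bo',\qquad \alpha'=\alpha B
  \label{eq:reduction}
\end{equation}
determine an equivalent automaton, the \emph{backward reduction}. The \emph{forward reduction} is the same construction for the transposed matrices, with the roles of $\alpha$ and $o$ exchanged.

\begin{thm}[{Sch\"utzenberger \cite{Sch61}, see \cite{BR11,Kie20}}]
\label{thm:schutz}
The forward reduction of the backward reduction of a weighted automaton is minimal.
\end{thm}

We count field operations, including tests for zero, and bookkeeping steps on indices at unit cost. A randomised algorithm may draw uniformly from a finite subset $S$ of the field. It is \emph{Las Vegas} if its answer is always correct. We fix $\omega$ with $2<\omega\le3$ such that $n\times n$ matrices can be multiplied in $\bigO(n^\omega)$ operations. One can take $\omega<2.372$ \cite{ADVXXZ25}. The \emph{greedy basis} of a list of vectors consists of those entries that are not in the span of the earlier ones. We end the section with two standard facts.

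\begin{prop}[\cite{IMH82,JPS13}]
\label{prop:linalg}
The greedy basis of a list of at most $cn$ vectors in $\F^n$, $c\ge1$, can be computed in $\bigO(cn^\omega)$ operations. For matrices $B,C$ with $n$ rows and at most $n$ columns, one can decide whether $BX=C$ has a solution, and find one, in $\bigO(n^\omega)$ operations.
\end{prop}

\begin{lem}[Schwartz--Zippel \cite{Sch80,Zip79}]
\label{lem:sz}
A nonzero polynomial of total degree at most $D$ vanishes with probability at most $D/|S|$ when its variables are drawn independently and uniformly from $S$.
\end{lem}

\section{Conditional Weighted Automata}
\label{sec:cond}

As in \cite{BKKS17,BKKSW18}, the versions of a system form a finite poset $\Phi$ of \emph{conditions}. At any moment the system may be upgraded from $\phi$ to some $\psi\le\phi$, keeping its current state. We write $\psi\lessdot\phi$ if $\phi$ covers $\psi$, and $e$ for the number of covering pairs. The poset is given by these pairs.

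\begin{defi}
A \emph{conditional weighted automaton} with $n$ states over $\Phi$ consists of matrices $M_{a,\phi}\in\F^{n\times n}$ and outputs $o_\phi\in\F^n$, for $a\in A$ and $\phi\in\Phi$.
\end{defi}

We do not ask that weights grow with upgrades, since this would be unnatural for probabilities. For a one-element poset we recover ordinary weighted automata. The next definition has the shape of conditional bisimulation \cite[Section~3]{BKKSW18}, with the linear bisimulations of Boreale \cite{Bor09} in place of ordinary ones.

\begin{defi}
\label{def:condbisim}
A \emph{conditional linear bisimulation} is a family of subspaces $K_\phi\subseteq\F^{1\times n}$ such that
\begin{itemize}
\item $K_\phi o_\phi=0$ and $K_\phi M_{a,\phi}\subseteq K_\phi$ for all $a$ and $\phi$;
\item $K_\phi\subseteq K_\psi$ whenever $\psi\le\phi$.
\end{itemize}
We write $u\sim_\phi v$ if $u-v\in K_\phi$ for some such family.
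\end{defi}

\begin{prop}
\label{prop:cond}
Define subspaces of $\F^n$ by recursion on $\Phi$:
\[
  Z_\phi=\F o_\phi+\sum_{\psi\lessdot\phi}O_\psi,\qquad
  O_\phi=\text{the closure of $Z_\phi$ under }(M_{a,\phi})_{a\in A}.
\]
Then the following are equivalent:
\begin{enumerate}
\item $u\sim_\phi v$;
\item $u-v\in O_\phi^\perp$;
\item $(u-v)M_{a_1,\phi_1}\cdots M_{a_\ell,\phi_\ell}\,o_\psi=0$ for all $\ell\ge0$, all letters $a_1,\dots,a_\ell$ and all $\phi\ge\phi_1\ge\dots\ge\phi_\ell\ge\psi$.
\end{enumerate}
\end{prop}
\begin{proof}
Taking annihilators turns conditional linear bisimulations into the families $(V_\phi)$ of subspaces of $\F^n$ that satisfy
\begin{equation}
  o_\phi\in V_\phi,\qquad M_{a,\phi}V_\phi\subseteq V_\phi,\qquad V_\psi\subseteq V_\phi\text{ for }\psi\le\phi,
  \label{eq:dual}
\end{equation}
and it reverses inclusions. The family $(O_\phi)$ satisfies \eqref{eq:dual}. By induction on $\Phi$ it is contained in every other such family. Hence (1) and (2) are equivalent.

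Let $V_\phi$ be the span of the columns $M_{a_1,\phi_1}\cdots M_{a_\ell,\phi_\ell}o_\psi$ in (3). This family satisfies \eqref{eq:dual} as well, so $O_\phi\subseteq V_\phi$. Conversely, each of these columns lies in $O_\phi$, by induction on $\ell$. Hence (2) and (3) are equivalent.
\end{proof}

\begin{exa}
Let $\Phi=\{\phi'<\phi\}$ and $A=\{a\}$, and take four states $x,x',y,z$. Under $\phi$ there are transitions $x\to y$ and $x'\to z$ of weight $1$, and all outputs are $0$. Under $\phi'$ there are no transitions, and only $y$ has a nonzero output. In each version taken alone, $x$ and $x'$ have the zero language. Still $x\not\sim_\phi x'$, since reading $a$ and then upgrading tells them apart.
\end{exa}

\begin{rem}
\label{rem:flat}
The relation $\sim_\phi$ is a coalgebraic behavioural equivalence once upgrades are made observable, just as in \cite{BKKSW18}. Form a weighted automaton on $\{1,\dots,n\}\times\Phi$ over the alphabet $A\uplus\Phi$. On the copy with index $\phi$, the letter $a$ acts by $M_{a,\phi}$ and the output is $o_\phi$. The letter $\psi$ maps this copy identically to the copy with index $\psi$ if $\psi\le\phi$, and to $0$ otherwise. By Proposition~\ref{prop:cond}(3), $u\sim_\phi v$ holds iff $u$ and $v$, placed in the copy $\phi$, have the same language.
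\end{rem}

By the \emph{minimisation} of a conditional automaton we mean its quotient by $(\sim_\phi)_\phi$. Concretely, it is given by basis matrices $B_\phi$ of the spaces $O_\phi$ and the solutions of
\begin{equation}
  M_{a,\phi}B_\phi=B_\phi M'_{a,\phi},\qquad o_\phi=B_\phi o'_\phi,\qquad B_\psi=B_\phi T_{\phi,\psi}\quad(\psi\lessdot\phi).
  \label{eq:condmin}
\end{equation}
The row $uB_\phi$ represents the class of $u$ under $\sim_\phi$, and $T_{\phi,\psi}$ performs the upgrade from $\phi$ to $\psi$ on classes. With or without upgrades, the task is therefore to compute closures quickly.

\section{Shortcuts for the Final Chain}
\label{sec:shortcuts}

A natural first attempt is to form one random combination $X$ of the letters and to use the powers of $X$, as in the case of a single letter. This does not work.

\begin{exa}
\label{exa:commutator}
Take states $p_0,\dots,p_s$ and $q_j,q'_j$ for $j<s$, with transitions
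\[
  p_j\xrightarrow{\,a\,}q_j\xrightarrow{\,b\,}p_{j+1},\qquad
  p_j\xrightarrow{\,b\,}q'_j\xrightarrow{\,a\,}p_{j+1}.
\]
All weights are $1$, except that the transitions leaving the $q'_j$ have weight $-1$. With $p_0$ initial and $p_s$ final, the language is the noncommutative polynomial $(ab-ba)^s$. For every $X=x_aM_a+x_bM_b$ the two paths from $p_j$ to $p_{j+1}$ cancel in $X^2$. So a product of powers of $X$ and of the matrices $M_a,M_b$ can connect $p_0$ to $p_s$ only if it has at least $s$ factors of the latter kind.
\end{exa}

Thus several random matrices are needed. We show that polylogarithmically many are enough.

\subsection{Generic Products}
\label{sec:generic}

In this subsection we fix a finite list $\U=(U_1,\dots,U_s)$ of matrices in $\F^{n\times n}$ and put
\[
  k=\lfloor2\log n\rfloor,\qquad\text{so that } k\ge1 \text{ and } 2^{k+1}>n^2 .
\]

\begin{defi}[Pair, generic product, context]
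A \emph{pair} is a product $U_pU_{p'}$ of two entries of $\U$. A \emph{generic product} is a matrix
\[
  Y=\Big(\sum_{p}\xi_pU_p\Big)\Big(\sum_{p'}\eta_{p'}U_{p'}\Big)=\sum_{p,p'}\xi_p\eta_{p'}\,U_pU_{p'},
\]
where the $\xi_p,\eta_{p'}$ are $2s$ distinct indeterminates. Generic products are \emph{independent} if their sets of indeterminates are disjoint.

A \emph{context} with $q$ \emph{slots} over a field $K\supseteq\F$ is a sequence $C=(C_0,\dots,C_q)$ of matrices in $K^{n\times n}$. We fill its slots by putting
\[
  C[Z_1,\dots,Z_q]=C_0Z_1C_1\cdots Z_qC_q .
\]
\end{defi}

The first lemma says that all but $k$ pairs in a product can be traded for generic products, if each slot has its own generic product. It is a version of rank concentration after a generic shift \cite{ASS13,FSS14}. We give a direct proof, which is valid in every characteristic.

\begin{lem}
\label{lem:concentration}
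Let $C$ be a context with $q$ slots over $K$. Let $Y_1,\dots,Y_q$ be independent generic products, whose indeterminates $x$ are new over $K$. Then, for all pairs $P_1,\dots,P_q$, the matrix $C[P_1,\dots,P_q]$ is a $K(x)$-linear combination of matrices $C[Z_1,\dots,Z_q]$ in which at most $k$ slots hold pairs and every other slot $j$ holds $Y_j$.
\end{lem}
\begin{proof}
Take a second copy $\tilde x$ of the indeterminates, with corresponding generic products $\tilde Y_1,\dots,\tilde Y_q$, and let $E=K(x,\tilde x)$. For $J\subseteq\{1,\dots,q\}$ let $H_J\in E^{n\times n}$ be obtained from $C$ by filling slot $j$ with $\tilde Y_j$ if $j\in J$, and with $Y_j$ otherwise.

Suppose that $|J|>k$. Since $2^{|J|}>n^2$, there is a nontrivial relation
\[
  \sum_{J'\subseteq J}c_{J'}H_{J'}=0,\qquad c_{J'}\in E,
\]
say with $c_{J_0}\ne0$. Let $\tau$ be the $K$-automorphism of $E$ that exchanges the indeterminates of $Y_j$ with those of $\tilde Y_j$ for every $j\in J\setminus J_0$, and fixes all others. Applied entrywise, $\tau$ sends $H_{J'}$ to $H_{J'\triangle(J\setminus J_0)}$, where $\triangle$ is symmetric difference. It thus permutes the matrices in the relation and sends $H_{J_0}$ to $H_J$. Applying $\tau$ gives a relation in which $H_J$ has the coefficient $\tau(c_{J_0})\ne0$. Hence $H_J$ is an $E$-linear combination of the $H_{J'}$ with $J'\subsetneq J$.

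By induction on $|J|$, every $H_J$ lies in the $E$-span of the $H_{J'}$ with $|J'|\le k$. In particular this holds for $C[\tilde Y_1,\dots,\tilde Y_q]$.

Now let $\lambda$ be a $K(x)$-linear functional on $K(x)^{n\times n}$ that vanishes on all matrices $C[Z_1,\dots,Z_q]$ allowed in the statement, and extend it $E$-linearly. If $|J'|\le k$, then expanding each $\tilde Y_j$ into pairs shows $\lambda(H_{J'})=0$. Therefore $\lambda(C[\tilde Y_1,\dots,\tilde Y_q])=0$. This expression is a polynomial in $\tilde x$ over $K(x)$, and its coefficients are the values $\lambda(C[P_1,\dots,P_q])$. So all these values are $0$. As $\lambda$ was arbitrary, the claim follows.
\end{proof}

Lemma~\ref{lem:concentration} uses as many generic products as there are slots, which is far too many. The next lemma shows that they can be reused. Doubling the number of slots requires only $2k$ new ones.

\begin{lem}
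\label{lem:reuse}
Let $g\ge0$, and let $Y_1,\dots,Y_{2kg}$ be independent generic products with indeterminates $x$. Let $C$ be a context over $\F$ with $q\le2^g$ slots. Then, for all pairs $P_1,\dots,P_q$, the matrix $C[P_1,\dots,P_q]$ is an $\F(x)$-linear combination of matrices $C[Z_1,\dots,Z_q]$ in which at most $k$ slots hold pairs and every other slot holds one of $Y_1,\dots,Y_{2kg}$.
\end{lem}
\begin{proof}
We use induction on $g$. For $g=0$ there is at most one slot, and nothing needs to be done because $k\ge1$.

Assume the claim for $g$, and let $q\le2^{g+1}$. Let $K$ be the field generated over $\F$ by the indeterminates of $Y_1,\dots,Y_{2kg}$. Write $C[P_1,\dots,P_q]$ as a product of two filled contexts with at most $2^g$ slots each. Apply the induction hypothesis to both, with the \emph{same} $Y_1,\dots,Y_{2kg}$, and multiply out. We obtain a $K$-linear combination of matrices $C[Z_1,\dots,Z_q]$ in which some number $q'\le2k$ of slots hold pairs and all other slots hold one of $Y_1,\dots,Y_{2kg}$.

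Consider one of these terms. Keeping only those $q'$ slots open, we can read it as a context over $K$ that is filled with pairs. Apply Lemma~\ref{lem:concentration} to this context, with the generic products $Y_{2kg+1},\dots,Y_{2kg+q'}$. Their indeterminates are new over $K$. The term becomes a combination of terms with at most $k$ pairs, whose remaining slots hold matrices among $Y_1,\dots,Y_{2k(g+1)}$.
\end{proof}

Note that the generic products do not depend on the context. This will allow us to use one list of them for exponentially many contexts at once.

\subsection{Repeated Squaring}
\label{sec:squaring}

Fix matrices $(M_a)_{a\in A}$, the space $W$ of Definition~\ref{def:chain}, and a \emph{horizon} $N$ with $1\le N\le n^2$. In addition to $k$ we use the parameters
\[
  h=\lfloor\log N\rfloor+1,\qquad t=2kh,\qquad r=h(h+2)k .
\]
Thus $N<2^h$, and $h=\bigO(\log n)$, $t=\bigO(\log^2n)$, $r=\bigO(\log^3n)$.

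\begin{algo}[Shortcuts]
\label{algo:shortcuts}
Let $S\subseteq\F$ be finite and nonempty.
\begin{enumerate}
\item Let $\U_0$ be the list consisting of $I$ and the $M_a$.
\item For $i=0,\dots,h-2$, let $\U_{i+1}$ be a list of $t$ products $XX'$. Each factor is a linear combination of $\U_i$, and all coefficients are drawn independently and uniformly from $S$.
\end{enumerate}
The entries of $\U_i$ are the \emph{shortcuts} of \emph{level} $i$ and \emph{degree} $2^i$.
\end{algo}

The algorithm performs fewer than $ht=\bigO(\log^3n)$ matrix multiplications.

\begin{defi}[Route]
A \emph{route} is a finite sequence of shortcuts, each named by its level and its position in the list. The \emph{length} of a route is the number of its entries, its \emph{degree} is the sum of their degrees, and its \emph{value} is their product.
\end{defi}

By induction on $i$ we have $\U_i\subseteq W^{2^i}$. So, whatever the random choices, the value of a route of degree $\ell$ lies in $W^\ell$. We can now prove the main statement, which is a converse.

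\begin{thm}
\label{thm:shortcuts}
With probability at least $1-hn^2N^2/|S|$ the following holds: for every $\ell\le N$, the space $W^\ell$ is spanned by the values of the routes of degree $\ell$ and length at most $r$.
\end{thm}
\begin{proof}
The case $\ell=0$ is covered by the empty route. Call a route \emph{$i$-regular} if
\begin{enumerate}
\item[(a)] all its entries have level at most $i$,
\item[(b)] at most $i(h+2)k$ entries have level below $i$, and
\item[(c)] the entries of level $i$ form at most $1+ik$ \emph{blocks}, that is, maximal intervals of consecutive positions.
\end{enumerate}
Let $\mathrm{R}(i,\ell)$ be the statement that the values of the $i$-regular routes of degree $\ell$ span $W^\ell$. Every route of level-$0$ shortcuts is $0$-regular, so $\mathrm{R}(0,\ell)$ holds.

Let $i\le h-2$ and $1\le\ell\le N$. Fix $\U_0,\dots,\U_i$ such that $\mathrm{R}(i,\ell)$ holds. We show that $\mathrm{R}(i+1,\ell)$ fails with probability at most $n^2N/|S|$.

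\smallskip
\emph{The generic case.} First treat the random coefficients of $\U_{i+1}$ as indeterminates $x$. The shortcuts of level $i+1$ are then $t=2kh$ independent generic products for the list $\U_i$.

Take an $i$-regular route of degree $\ell$. Cut each of its blocks into consecutive pairs, leaving over the last entry if the block has odd length. Regard these pairs as the slots of a context over $\F$, which absorbs the leftover entries and those of lower level. There are at most $\ell<2^h$ slots. By Lemma~\ref{lem:reuse}, the value of the route is an $\F(x)$-linear combination of values of new routes. In a new route at most $k$ slots hold two shortcuts of level $i$, and every other slot holds one shortcut of level $i+1$.

Each new route has degree $\ell$, and we claim that it is $(i+1)$-regular. Condition (a) is clear. For (c), the slots form at most $1+ik$ intervals, and each of the at most $k$ exceptional slots adds at most one block. For (b), the entries of level at most $i$ are the old entries of lower level, the leftovers, and the contents of the exceptional slots. Their number is at most
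\[
  i(h+2)k+(1+ik)+2k\le(i+1)(h+2)k .
\]
Together with $\mathrm{R}(i,\ell)$, this shows that the values of the $(i+1)$-regular routes of degree $\ell$ span $\F(x)\otimes W^\ell$ over $\F(x)$.

\smallskip
\emph{Specialisation.} Let $d=\dim W^\ell\le n^2$. Choose $d$ of these routes whose values are linearly independent over $\F(x)$. Viewed as vectors with $n^2$ coordinates, the values have a nonzero $d\times d$ minor. Each route contains at most $\ell/2$ shortcuts of level $i+1$, and these are quadratic in $x$. So the minor is a polynomial of degree at most $d\ell\le n^2N$. By Lemma~\ref{lem:sz} it remains nonzero under the random substitution, except with probability $n^2N/|S|$. The $d$ values are then independent elements of $W^\ell$, and $\mathrm{R}(i+1,\ell)$ holds.

\smallskip
A union bound over $i$ and $\ell$ gives $\mathrm{R}(h-1,\ell)$ for all $1\le\ell\le N$ with the stated probability. A route of degree $\ell<2^h$ contains at most one shortcut of level $h-1$. If it is $(h-1)$-regular, then its length is at most $(h-1)(h+2)k+1\le r$.
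\end{proof}

\begin{rem}
\label{rem:algebra}
The space $W^{n^2}$ is the whole unital algebra generated by the $M_a$, by the same dimension argument as for \eqref{eq:step}. So, over a sufficiently large field, any set of generators of a matrix algebra can be enlarged by $\bigO(\log^3n)$ matrices such that products of $\bigO(\log^3n)$ generators span the algebra. The random coefficients are chosen without looking at the $M_a$.
\end{rem}

\section{Computing Behavioural Equivalence}
\label{sec:computing}

From now on the horizon is $N=n$. We call the shortcuts \emph{good} if the conclusion of Theorem~\ref{thm:shortcuts} holds, which happens with probability at least $1-hn^4/|S|$.

\subsection{Minimisation}
\label{sec:min}

Although we skip most steps of the chain, the degrees of the shortcuts let us recover every one of its stages.

\begin{defi}
A \emph{graded basis} of a chain $(O_\ell)_\ell$ is a list of vectors, each labelled with a natural number called its \emph{degree}, such that for every $\ell$ the vectors of degree at most $\ell$ form a basis of $O_\ell$.
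\end{defi}

\begin{algo}[Graded basis]
\label{algo:chain}
The input consists of the $M_a$ and a basis of a subspace $Z\subseteq\F^n$.
\begin{enumerate}
\item Run Algorithm~\ref{algo:shortcuts} with $|S|=2hn^4$.
\item Let $B$ be the basis of $Z$, with all degrees equal to $0$.
\item Repeat $r$ times: list the vectors of $B$ together with all products $Yb$, where $Y$ is a shortcut and $b\in B$. Give $Yb$ the degree $\deg Y+\deg b$. Discard the vectors of degree above $n$, sort the rest by increasing degree, and replace $B$ by the greedy basis of this list.
\item Check that $M_ab$ lies in the span of the vectors of $B$ of degree at most $\deg b+1$, for all $a\in A$ and $b\in B$. If so, output $B$. Otherwise start again.
\end{enumerate}
\end{algo}

\begin{thm}
\label{thm:chain}
Over every field, a graded basis of the chain of $Z$, and hence a basis of its closure, can be computed by a Las Vegas algorithm in $\softO(\sigma n^\omega)$ expected operations. If $|\F|\ge2hn^4$, then Algorithm~\ref{algo:chain} does so in $\bigO\big((\sigma+\log^3n)\,n^\omega\log^3n\big)$ expected operations.
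\end{thm}
\begin{proof}
Assume first that $|\F|\ge2hn^4$.

\smallskip
\emph{Correctness.} Let $Z_{j,\ell}$ be the span of the vectors $Pz$, where $z\in Z$ and $P$ is the value of a route of length at most $j$ and degree at most $\ell$. Put $Z_{j,\ell}=0$ for $\ell<0$. Then
\[
  Z_{j+1,\ell}=Z_{j,\ell}+\sum_{Y}YZ_{j,\ell-\deg Y},
\]
with $Y$ ranging over the shortcuts. The greedy basis of a list preserves the span of every prefix. By induction, after $j$ rounds of step (3) the vectors of $B$ of degree at most $\ell$ form a basis of $Z_{j,\ell}$, for all $\ell\le n$.

At step (4), let $V_\ell$ be the span of the vectors of $B$ of degree at most $\ell$. Whatever the random choices, $V_0=Z$ and $V_\ell\subseteq O_\ell$. If the check succeeds, then $M_aV_\ell\subseteq V_{\ell+1}$ for all $a$ and $\ell$. By \eqref{eq:step} and induction we get $O_\ell\subseteq V_\ell$. So any output is correct.

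If the shortcuts are good, then $V_\ell=Z_{r,\ell}=W^\ell Z=O_\ell$ for $\ell\le n$. The equality extends to all $\ell$ because $O_n=O$, and so the check succeeds. The expected number of attempts is therefore at most $2$.

\smallskip
\emph{Cost.} There are $\bigO(\sigma+ht)$ shortcuts, and $B$ never has more than $n$ vectors. A round of step (3) takes one matrix multiplication per shortcut, a bucket sort and one greedy basis. By Proposition~\ref{prop:linalg} this costs $\bigO((\sigma+ht)n^\omega)$. Step (1) takes $\bigO(ht)$ multiplications and $\bigO((\sigma+ht)tn^2)$ further operations. For step (4) we solve $M_aB=BM'_a$ for each $a$ and inspect the zero pattern of $M'_a$. The total is $\bigO(r(\sigma+ht)n^\omega)$, as claimed.

\smallskip
\emph{Small fields.} If $|\F|<2hn^4$, construct an extension $\F'$ of degree $\bigO(\log n)$ with enough elements. This takes polylogarithmic expected time, by testing random polynomials for irreducibility, and slows down the arithmetic by a polylogarithmic factor. Over $\F'$ the algorithm returns a graded basis of the chain $\F'\otimes O_\ell$. Fix a basis $(\theta_j)_j$ of $\F'$ over $\F$. Write each returned vector as $b=\sum_j\theta_jb^{(j)}$ with $b^{(j)}\in\F^n$, and give $b^{(j)}$ the degree of $b$. The $b^{(j)}$ of degree at most $\ell$ lie in $O_\ell$. They also span it, because they span $\F'\otimes O_\ell$ over $\F'$. Sorting them by degree and taking the greedy basis yields a graded basis over $\F$.
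\end{proof}

\begin{cor}
\label{cor:min}
Each of the following tasks has a Las Vegas algorithm with $\softO(\sigma n^\omega)$ expected operations:
\begin{enumerate}
\item computing a minimal automaton equivalent to a given one with $n$ states;
\item deciding whether two automata with $n$ states in total are equivalent, and finding a shortest word on which they differ if they are not.
\end{enumerate}
\end{cor}
\begin{proof}
(1) A reduction \eqref{eq:reduction} needs one closure, and one product and one linear system per letter. Apply Theorems~\ref{thm:chain} and~\ref{thm:schutz}.

(2) Form the disjoint union of the automata, with output vector $o$. Let $u$ consist of the first initial vector followed by the negative of the second. Compute a graded basis $B$ of the chain of $\F o$, and the matrices $M'_a$ with $M_aB=BM'_a$. The automata are equivalent iff $uB=0$. Otherwise the length $\ell$ of a shortest distinguishing word is the least degree of a vector $b\in B$ with $ub\ne0$.

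To find such a word, put $O_{-1}=0$. For a row $v$ let $[v]_j$ be the part of $vB$ that belongs to the basis vectors of degree $j$, and let $d_j$ be their number. Suppose that $j\ge1$, $vO_{j-1}=0$ and $[v]_j\ne0$. Then $vM_aO_{j-2}=0$ for every $a$, and by \eqref{eq:step} some $a$ satisfies $[vM_a]_{j-1}\ne0$. Moreover, $[vM_a]_{j-1}$ is the product of $[v]_j$ with a $d_j\times d_{j-1}$ block of $M'_a$. Indeed, the columns of $M'_a$ of degree $j-1$ vanish in the rows of degree above $j$, and $vB$ vanishes in degrees below $j$.

Starting from $[u]_\ell$, we can thus choose $\ell$ letters one after the other, storing only these short parts. We obtain a word $w$ with $uM_wo\ne0$, at a cost of $\bigO(\sigma\sum_jd_jd_{j-1})=\bigO(\sigma n^2)$.
\end{proof}

For instance, two unambiguous finite automata accept the same words iff they are equivalent as weighted automata over the two-element field. So their equivalence is decidable in $\softO(\sigma n^\omega)$ expected bit operations.

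The exponent in Corollary~\ref{cor:min}(1) cannot be lowered without a faster algorithm for the rank of a matrix.

\begin{prop}
\label{prop:rank}
From $D\in\F^{n\times n}$ one can build, in $\bigO(n^2)$ operations, an automaton with $3n$ states and three letters whose minimal equivalent has $2n+\rank D$ states.
\end{prop}
\begin{proof}
Let $C$ be the matrix of the cyclic shift and $\varepsilon_1,\dots,\varepsilon_n$ the unit rows. Put
\[
  M_a=\begin{pmatrix}C&0&0\\0&0&0\\0&0&C\end{pmatrix},\quad
  M_b=\begin{pmatrix}0&D&0\\0&0&I\\0&0&0\end{pmatrix},\quad
  M_c=\begin{pmatrix}0&0&I\\0&0&0\\0&0&0\end{pmatrix},
\]
with $\alpha=(\varepsilon_1,0,0)$ and $o=(\varepsilon_1,0,\varepsilon_1)^{\mathsf T}$. Using $M_a$, the closure of $\F o$ contains all $(\varepsilon_j,0,\varepsilon_j)^{\mathsf T}$. Using $M_c$, it contains all $(\varepsilon_j,0,0)^{\mathsf T}$ and hence all $(0,0,\varepsilon_j)^{\mathsf T}$. Using $M_b$, it contains all $(0,\varepsilon_j,0)^{\mathsf T}$. So the backward reduction keeps all $3n$ dimensions. The span of the rows $\alpha M_w$ is generated by the $(\varepsilon_j,0,0)$, $(0,0,\varepsilon_j)$ and $(0,\varepsilon_jD,0)$. It has dimension $2n+\rank D$, and Theorem~\ref{thm:schutz} applies.
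\end{proof}

We now return to conditions and upgrades.

\begin{thm}
\label{thm:condmin}
The minimisation \eqref{eq:condmin} of a conditional weighted automaton can be computed by a Las Vegas algorithm in $\softO\big((\sigma|\Phi|+e)\,n^\omega\big)$ expected operations.
\end{thm}
\begin{proof}
Process $\Phi$ from the bottom up, following Proposition~\ref{prop:cond}. A basis of $Z_\phi$ is the greedy basis of $o_\phi$ and the columns of the $B_\psi$ with $\psi\lessdot\phi$. Theorem~\ref{thm:chain} then gives $B_\phi$. The greedy bases and the systems \eqref{eq:condmin} together cost $\bigO((\sigma|\Phi|+e)n^\omega)$.
\end{proof}

\subsection{Testing Equivalence}
\label{sec:test}

If we only want to compare two initial vectors, then one random element of each $O_\phi$ is enough. This removes the factor $\sigma$ from the leading term. We assume that the matrices $M_{a,\phi}$ are given by a list of their nonzero entries, $m$ in total. In this subsection $\softO$ hides factors polylogarithmic in the size of the input and in $1/\delta$.

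\begin{thm}
\label{thm:test}
Given a conditional weighted automaton, rows $u,v$ and $0<\delta<1$, the set $\{\phi\mid u\sim_\phi v\}$ can be computed with error probability at most $\delta$ in $\softO(m+en+|\Phi|\,n^\omega)$ operations. In particular, the equivalence of ordinary weighted automata can be tested in $\softO(m+n^\omega)$ operations.
\end{thm}
\begin{proof}
Choose $S$ of size $\lceil|\Phi|^2(hn^4+r+1)/\delta\rceil$, passing to an extension field if necessary. By Proposition~\ref{prop:cond}(3), an extension does not change $\sim_\phi$. For every $\phi$ run Algorithm~\ref{algo:shortcuts} on $(M_{a,\phi})_a$, omitting zero matrices. Then compute, from the bottom of $\Phi$ upwards,
\[
  z_\phi=Q_{\phi,1}\cdots Q_{\phi,r}\Big(c_\phi o_\phi+\sum_{\psi\lessdot\phi}c_{\phi,\psi}\,z_\psi\Big).
\]
Here each $Q_{\phi,j}$ is a linear combination of all shortcuts of version $\phi$. The coefficients of these combinations and the scalars $c_\phi,c_{\phi,\psi}$ are drawn independently from $S$. We answer that $u\sim_\phi v$ iff $(u-v)z_\phi=0$.

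We always have $z_\phi\in O_\phi$, so negative answers are correct. Except with probability $|\Phi|hn^4/|S|$, the shortcuts of all versions are good. Fix such shortcuts, and treat the remaining random values as indeterminates. Then $z_\phi$ is a polynomial of degree at most $(r+1)|\Phi|$ with coefficients in $\F^n$. We show by induction on $\Phi$ that these coefficients span $O_\phi$.

The indeterminates $c_\phi,c_{\phi,\psi}$ are distinct and occur in no $z_\psi$ with $\psi<\phi$. So the coefficients of the bracket span $Z_\phi$. The coefficients of $Q_{\phi,1}\cdots Q_{\phi,r}$ are the values of the routes of length $r$. Since $I$ is a shortcut, they include the values of all shorter routes. Hence their span contains $W^n$, formed for version $\phi$. They also preserve $O_\phi$. The two factors have disjoint indeterminates, so the coefficients of $z_\phi$ span $W^nZ_\phi=O_\phi$.

Consequently, if $u\not\sim_\phi v$, then $(u-v)z_\phi$ is a nonzero polynomial. By Lemma~\ref{lem:sz} it vanishes with probability at most $(r+1)|\Phi|/|S|$. Summing over $\phi$, the total error is at most $\delta$.

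For the cost, let $m_\phi$ be the number of nonzero entries in version $\phi$. A linear combination of its shortcuts is formed in $\softO(m_\phi+n^2)$ operations, and we need $\bigO(ht+r)$ such combinations. We also need $\bigO(ht)$ matrix multiplications and $r$ matrix-vector products per version. The brackets cost $\bigO((e+|\Phi|)n)$ in total.
\end{proof}

The vectors $z_\phi$ do not depend on $u$ and $v$. Replacing $\delta$ by $\delta/n^2$ and grouping the equal entries of $z_\phi$, we therefore obtain the partition of the states under every $\sim_\phi$ from a single run.

\begin{cor}
\label{cor:bits}
For rational weights and an input of $L$ bits, the problem of Theorem~\ref{thm:test} can be solved with error probability at most $\delta$ in $\softO(L+en+|\Phi|\,n^\omega)$ bit operations. In particular, the equivalence of probabilistic automata, and the trace equivalence of labelled Markov chains, can be tested in $\softO(L+n^\omega)$ bit operations.
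\end{cor}
\begin{proof}
Let $D$ be the product of all denominators in the input. The automaton of Remark~\ref{rem:flat} has $n|\Phi|$ states. So whenever $u\not\sim_\phi v$, some value in Proposition~\ref{prop:cond}(3) with $\ell\le n|\Phi|$ is nonzero. Multiplied by $D^{\ell+2}$, it becomes a nonzero integer with $L^{\bigO(1)}$ bits. Fix one such integer for each of these $\phi$. Only $L^{\bigO(1)}$ primes divide $D$ or one of these integers, and reduction modulo any other prime preserves the answer for every $\phi$.

Choose a random prime $p$ between $P$ and $2P$, where $P=(L/\delta)^{\bigO(1)}$ is large enough that the exceptional primes have probability at most $\delta/2$. Reduce the input modulo $p$, and apply Theorem~\ref{thm:test} with error $\delta/2$. Each field operation takes polylogarithmically many bit operations.
\end{proof}

\section{Conclusion, Related and Future Work}
\label{sec:conclusion}

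We have shown that the final chain of a weighted automaton over a field need not be followed step by step. A polylogarithmic number of random shortcuts gives access to all its stages, so that minimisation and equivalence checking take matrix multiplication time up to polylogarithmic factors. The same holds, per version, for automata with conditions and upgrades. Since Theorem~\ref{thm:chain} computes the least invariant subspace containing given vectors, it also speeds up the `spinning' step of the Meat-Axe in computational representation theory \cite{Par84}.

The chain itself is due to Sch\"utzenberger \cite{Sch61}, and its coalgebraic reading to \cite{Bor09,BBBRS12,ABHKMS12,KK14}. Our conditional automata follow the pattern of \cite{BKKS17,BKKSW18}. Weighted automata and conditional transition systems are treated side by side, from the viewpoint of modal logic, in \cite{BKKM21}. The quasi-linear coalgebraic algorithm of \cite{WDMS20} also applies to weighted systems, but it computes weighted bisimilarity, which is finer than language equivalence.

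The closest algorithmic results that we know of are those of Keller-Gehrig \cite{KG85} for one matrix, and of Neiger and Schost \cite{NS20} for several commuting matrices. Both rely on powers of the given matrices, which are insufficient in general (Example~\ref{exa:commutator}). Testing a single random vector, as in Theorem~\ref{thm:test}, is the idea of Kiefer et al.\ \cite{KMOWW11,KMOWW13}. They produce this vector by about $n$ successive matrix-vector products, which remains preferable for very sparse automata. Running a dense automaton on one given word of length $n$ is conjectured to need cubic time, already for nondeterministic automata \cite{BGKL24}. Corollary~\ref{cor:min} does not conflict with this, because it finds a distinguishing word without running the original automaton on it.

The techniques of Section~\ref{sec:shortcuts} have their roots in derandomisation. Lemma~\ref{lem:concentration} is a form of the rank concentration introduced by Agrawal, Saha and Saxena \cite{ASS13} and developed by Forbes, Saptharishi and Shpilka \cite{FSS14}. Reusing randomness across the two halves of a product, as in Lemma~\ref{lem:reuse}, follows the pattern of the generators of Impagliazzo, Nisan and Wigderson \cite{INW94} and of Forbes and Shpilka \cite{FS13}. Keeping few products after each squaring is reminiscent of derandomised squaring of graphs \cite{RV05}. Those works aim at short seeds or small space. What we add is Theorem~\ref{thm:shortcuts}: polylogarithmically many matrices, produced by polylogarithmically many multiplications, span every $W^\ell$ exactly by short products.

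Several questions remain. Our algorithms are randomised, and we do not know a deterministic truly subcubic one. The logarithmic factors are large, and we have not tried to reduce them. For minimisation over $\Q$ we bound arithmetic operations, not bit operations. Finally, the bounds for conditional automata are linear in $|\Phi|$. In a product line the versions often differ in only a few transitions, and it would be interesting to know whether shortcuts can then be shared between them.

\end{document}
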